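\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dl}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\partial_x}
\newcommand{\dt}{\partial_t}
\newcommand{\ft}{\widehat}
\newcommand{\les}{\lesssim}
\newcommand{\Q}{\mathcal Q_\delta}
\newcommand{\TT}{\mathbf T}
\newcommand{\HH}{\mathbf H}
\newcommand{\ind}{\mathbf 1}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Long-time deep-water limit for ILW]{Long-time deep-water limit of the intermediate long wave equation}
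\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine for how long the Benjamin--Ono equation (BO) approximates the intermediate long wave equation (ILW) on the line as the depth $\dl$ tends to infinity. For $L^2$ data of any size, the solutions converge in $L^2$ on intervals of length $O(\dl^{3/2})$. For data which are also integrable, they converge on intervals of length $o(\dl^2)$. Both time scales are sharp. Before time $\dl^2$, the only obstruction is an explicit drift of the solitons, and this gives a necessary and sufficient condition for each individual datum. For $H^1$ data, we also prove that the limit holds in $L^\infty$ uniformly on the whole time axis, up to the positions of the solitons.
\end{abstract}
\maketitle

\section{Introduction}

We study real-valued solutions on $\R\times\R$ of the intermediate long wave equation (ILW)
\begin{equation}\label{ILW}
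\dt u=\dx\big(Mu-\dl^{-1}u+u^2\big),\qquad M=D\coth(\dl D),\quad D=-i\dx .
\end{equation}
It describes long internal waves in a stratified fluid of depth $\dl$; see \cite{KKD}. We remove the transport term by setting $q(t,x)=-u(t,x+t/\dl)$, which gives
\begin{equation}\label{eq}
\dt q=\dx\big(|D|q-q^2\big)+\dx\Q q,\qquad \Q=M-|D|=\frac{2|D|}{e^{2\dl|D|}-1}.
\end{equation}
With $\mathcal Q_\infty=0$, the case $\dl=\infty$ is the Benjamin--Ono equation (BO). For $1\le\dl\le\infty$, \eqref{eq} is globally well-posed in $H^s(\R)$, $s\ge0$, and conserves the $L^2$-norm \cite{ABFS,IK,IS,CLOP}. We write $q_\dl$ for the solution with initial datum $q_0$.

The convergence $q_\dl\to q_\infty$ is known as the deep-water limit. It was proved for smooth data in \cite{ABFS}, for $s>\frac12$ by Li \cite{Li}, and in $L^2$ by Chapouto--Li--Oh--Pilod \cite{CLOP}. Forlano--Li--Zhao \cite{FLZ} showed that it is unconditional for $s>3-\sqrt{33/4}$. On the circle, Gassot--Laurens \cite{GL} reached $s>-\frac12$. See also \cite{ACM} for rates in connection with splitting schemes. The theorems in \cite{ABFS,Li,CLOP,FLZ,GL} concern bounded time intervals, and for smooth data Gronwall's inequality extends the convergence to times $c\log\dl$.

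Meanwhile, the large-time behaviour of BO itself has been understood, through the work of Gassot--G\'erard--Miller \cite{GGM}, Badreddine--Killip--Vi\c san \cite{BKV}, Pan--Tian \cite{PT} and Frank--Read \cite{FR}. To know what this says about a fluid of large but finite depth, one has to find the times $T_\dl$ for which
\begin{equation}\label{DW}
\lim_{\dl\to\infty}\ \sup_{|t|\le T_\dl}\|q_\dl(t)-q_\infty(t)\|_{L^2}=0,
\end{equation}
and to see what survives afterwards. These are the goals of this paper.

Let $\Pi$ be the projection onto the space $L^2_+$ of functions with nonnegative frequencies, and let $L_qf=Df-\Pi(qf)$ be the Lax operator of BO on $L^2_+$. We denote the negative eigenvalues of $L_{q_0}$ by $-\ka_1<-\ka_2<\cdots$. They are summable, and each corresponds to a BO soliton
\[
R_{\ka_j}(x-y_j-2\ka_jt),\qquad R_\ka(x)=\frac{4\ka}{1+4\ka^2x^2},
\]
whose centre $y_j$ is defined in Section~\ref{S:spec}. We call $q_0$ \emph{soliton-free} if there is no negative eigenvalue, as is the case when $q_0\le0$. Finally, we put
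\begin{equation}\label{gamma}
\gamma_\dl=(\Q q_0)(0)=\frac1{\dl^2}\int\mathcal K\Big(\frac x\dl\Big)q_0(x)\,dx,\qquad
\mathcal K(x)=\frac1{\pi x^2}-\frac{\pi}{4\sinh^2(\pi x/2)}.
\end{equation}

\begin{theorem}\label{T:iff}
Let $q_0\in L^2(\R)$ and $T_\dl=o(\dl^2)$. Then \eqref{DW} holds if and only if $q_0$ is soliton-free or $T_\dl\gamma_\dl\to0$.
\end{theorem}

\begin{corollary}\label{C:sharp}
Let $s\ge0$ and $1\le r\le2$. The limit \eqref{DW} holds for every $q_0\in H^s\cap L^r$ if and only if
\[
T_\dl=O(\dl^{1+\frac1r})\quad\text{when }r>1,\qquad\qquad T_\dl=o(\dl^2)\quad\text{when }r=1.
\]
In particular, the time of validity for data in $H^s$ is exactly $\dl^{3/2}$.
\end{corollary}

If the solitons are allowed to move, the limit holds in $L^\infty$ with no restriction on time.

\begin{theorem}\label{T:global}
Let $q_0\in H^1(\R)$. There are positions $y_j^\dl(t)$ such that
\[
\lim_{\dl\to\infty}\sup_{t\in\R}\Big\|q_\dl(t)-q_\infty(t)-\sum_j\big[R_{\ka_j}(\cdot-y_j^\dl(t))-R_{\ka_j}(\cdot-y_j-2\ka_jt)\big]\Big\|_{L^\infty}=0
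\]
and $\sup_t\jb t^{-1}|y^\dl_j(t)-y_j-2\ka_jt|\to0$ for each $j$. In particular, if $q_0$ is soliton-free, then $q_\dl\to q_\infty$ uniformly on $\R\times\R$.
\end{theorem}

We know of no earlier result on the line which identifies the time of validity of the deep-water limit, or which is uniform in time for general data. Theorem~\ref{T:iff} rests on the following description of the ILW solution.

\begin{theorem}\label{T:asymp}
Let $q_0\in L^2(\R)$. There is $\beta\in L^2_+$ with the following property. If $\dl_n\in[1,\infty]$, $t_n\to+\infty$ and $t_n/\dl_n^2\to0$, then
\[
q_{\dl_n}(t_n,x)=\sum_{j\le J}R_{\ka_j}\Big(x-y_j-2\ka_jt_n+\frac{t_n\gamma_{\dl_n}}{\ka_j}\Big)
+2\Re\Big(e^{i\int_0^xq_0}\,e^{it_nD^2}\beta\Big)+e_{J,n},
\]
where $\lim_{J\to\infty}\limsup_{n\to\infty}\|e_{J,n}\|_{L^2}=0$.
\end{theorem}

For $\dl_n\equiv\infty$, this is the modified soliton resolution for BO of Frank--Read \cite[Theorem~B and Remark~14.4]{FR}. What is new is its validity at finite depth, together with the drift $t\gamma_\dl/\ka_j$.

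Let us deduce Theorem~\ref{T:iff}. By the symmetry $q(t,x)\mapsto q(-t,-x)$, we may restrict to $t\ge0$, here and throughout the paper. Assume the stated condition, and let $\dl_n\to\infty$ and $0\le t_n\le T_{\dl_n}$. If $t_n$ is bounded, then $q_{\dl_n}(t_n)-q_\infty(t_n)\to0$ by \cite[Theorem~1.2]{CLOP}. If $t_n\to\infty$, the same follows by subtracting the expansions for the depths $\dl_n$ and $\infty$. This proves \eqref{DW}. Conversely, suppose that $\ka_1$ exists and $T_\dl\gamma_\dl\not\to0$. We can then choose $\dl_n\to\infty$ and $t_n\le T_{\dl_n}$ with $t_n\gamma_{\dl_n}=c\neq0$, and $t_n\to\infty$ because $\gamma_\dl\to0$. After translation by $y_1+2\ka_1t_n$, the two solutions have the distinct weak limits $R_{\ka_1}(\cdot+c/\ka_1)$ and $R_{\ka_1}$. Hence \eqref{DW} fails.

We now describe the remaining proofs. As in \cite{IS,CLOP,FLZ}, we treat \eqref{eq} as a forced BO equation. Estimating the force by its size is not enough. It changes the soliton speeds at a rate $O(\dl^{-5/2})$, which controls the positions only for $t\ll\dl^{5/4}$. We use three further ingredients.

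First, the part of the solution with spectral parameter $\la$ is located near $x=-2\la t$. For $t\ll\dl^2$, this follows from a form of the commutator identity behind G\'erard's explicit formula \cite{Ger}. For arbitrary times, we obtain it from exact local conservation laws of ILW, which reduce to a free transport equation as $\dl\to\infty$. This leads to Theorem~\ref{T:global}.

Second, we compare the eigenvalues of $L_q$ with those of the ILW Lax operator, up to $O(\dl^{-2})$. The latter are conserved, and the discrepancy produces the drift.

Third, in a moving frame adapted to Tao's gauge transform \cite{Tao}, the operator $L_{q(t)}$ differs from $L_{q(0)}$ by $O(t\dl^{-2})$ in trace norm. Trace class scattering theory then controls the radiation, with no decay assumption on the data.

\begin{remark}\rm
For $q_0\in H^s$ with $s>3-\sqrt{33/4}$, the uniqueness theorems of \cite{FLZ,MP} make these results unconditional: $q_\dl$ and $q_\infty$ may be any distributional solutions in $C(\R;H^s)$.
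\end{remark}

\begin{remark}\rm
The sharpness in Corollary~\ref{C:sharp} comes from data with solitons. For soliton-free data, we prove \eqref{DW} when $T_\dl=o(\dl^2)$, and we do not claim that this is optimal.
\end{remark}

Section~\ref{S:2} collects the facts about the Lax pair that we need. Section~\ref{S:3} establishes the separation by velocities and Theorem~\ref{T:global}. Section~\ref{S:4} treats the solitons and proves Corollary~\ref{C:sharp}. Section~\ref{S:5} treats the radiation and proves Theorem~\ref{T:asymp}.

\section{Lax pair and commutator estimates}\label{S:2}

\subsection{Notation and preliminary estimates}
We write $\ft f(\xi)=\int e^{-ix\xi}f\,dx$, $\jb{f,h}=\int f\bar h\,dx$, and $\|\cdot\|$ for the $L^2$-norm or the operator norm. Let $\Pi_-=1-\Pi$, with range $L^2_-$. For $f\in L^2_+$, set $\TT_af=\Pi(af)$ and $\HH_af=\Pi_-(af)$. We denote by $S_\mu$ a standard Littlewood--Paley projector, whose even symbol equals $1$ on $[-\mu,\mu]$ and is supported in $[-2\mu,2\mu]$. If $\ft a$ is a finite measure, we put $[a]_s=\int|\xi|^s\,d|\ft a|$. If $f_1,f_2$ both lie in $L^2_+$ or both lie in $L^2_-$, then
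\begin{equation}\label{hardy}
|\ft{f_1f_2}(\eta)|\le\|\ft f_1\|_{L^2(|\xi|\le|\eta|)}\|\ft f_2\|_{L^2(|\xi|\le|\eta|)}.
\end{equation}
Implicit constants may depend on a bound for $\|q\|$, but not on $\dl$ or on time.

A solution is called \emph{smooth} if it takes values in $H^\infty$. For such a solution we write $g=\Q q$. The symbol of $\Q$ is $O(\dl^{-1}e^{-\dl|\xi|})$, so
\begin{equation}\label{gbd}
\||D|^sg\|\les\dl^{-1-s},\qquad[g]_s\les\dl^{-\frac32-s},\qquad s\ge0.
\end{equation}
Given $1\le T\le\dl^2$, we put $\eps=T^{1/2}/\dl$ and $G=\dx^{-1}(1-S_{1/T})g$. Then
\begin{equation}\label{Gbd}
[G]_0\les\eps,\qquad\|g-G_x\|_{L^\infty}\les\eps/T,\qquad\|G_t\|_{L^\infty}\les\dl^{-2}\le\eps/T.
\end{equation}
The first two bounds follow from Cauchy--Schwarz in $\xi$. The third follows from $G_t=(1-S_{1/T})\Q(Mq-q^2)$ and $|\ft{q^2}|\le\|q\|^2$.

\subsection{Spectral theory}\label{S:spec}
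For real $q\in L^2$, we abbreviate $L=L_q$ and $p=\Pi q$. Let $\nu_q$ be the spectral measure of $L$ for the vector $p$. We reserve $\nu$ for $\nu_{q_0}$. Convergence of measures is understood against bounded continuous functions. Let $X$ be the operator on $L^2_+$ with $\ft{Xf}=i\partial_\xi\ft f$ on $(0,\infty)$, defined when $\ft f\in H^1(0,\infty)$.

\begin{lemma}\label{L:spec}
\textup{(i)} $L$ is self-adjoint on $H^1_+$ and bounded below, with essential spectrum $[0,\infty)$. Uniformly for $q$ in bounded sets, its graph norm is equivalent to the $H^1$-norm, and its resolvent $L^2_+\to H^1_+$ is Lipschitz in $q\in L^2$ away from the spectrum.

\textup{(ii)} If $L\phi=\la\phi$, then $|\jb{\phi,p}|^2=-2\pi\la\|\phi\|^2$. Thus there is no positive eigenvalue, $\nu_q(\{0\})=0$, and each negative eigenvalue $-\ka$ is simple, with $\nu_q(\{-\ka\})=2\pi\ka$.

\textup{(iii)} If $L\phi=-\ka\phi$ with $\ka>0$, then $X\phi\in H^1_+$ and $(L+\ka)X\phi=-i\phi+\frac i{2\pi}\ft\phi(0+)\,p$.

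\textup{(iv)} The spectrum in $(0,\infty)$ is purely absolutely continuous.
\end{lemma}

For (i)--(iii), see \cite[Section~3]{BKV}; the identity in (ii) goes back to Wu \cite{Wu}. Part (iv) is \cite[Theorem~1.7]{PT} and \cite[Theorem~5.1]{FR}.

In (iii), normalise $\phi$ by $\|\phi\|=1$ and $\jb{\phi,p}=\alpha:=\sqrt{2\pi\ka}$, and set $c=i/\alpha$. The eigenvalue equation gives $\ft\phi(0+)=\alpha/\ka$. Hence $x\phi=c+X\phi$ and $\Im\jb{X\phi,\phi}=-1/(2\ka)$. We define the \emph{centre} by $y=\Re\jb{X\phi,\phi}$. Part (iii) reads $(L+\ka)X\phi=c(p-\alpha\phi)$, and solving it gives a formula of Fokas--Ablowitz \cite{FA}:
\begin{equation}\label{FA}
\alpha\phi=\frac{i(1+m)}{x-y+\frac i{2\ka}},\qquad m=(L+\ka)^{-1}(p-\alpha\phi),\quad m\perp\phi.
\end{equation}
For $m=0$, the fraction equals $\Pi R_\ka(\cdot-y)$. We write $\ka_j[q]$ and $y_j[q]$ for the quantities attached to the $j$th eigenvalue, so that $y_j=y_j[q_0]$. By (i) and \eqref{FA}, $\ka_j[q]$ is locally Lipschitz and $y_j[q]$ is continuous in $q\in L^2$. Moreover, $m$ and $(X-y)\phi$ are bounded in $H^1$ in terms of $\|q\|$ and the distance from $-\ka$ to the rest of the spectrum.

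Since $|\ft{qf}|\le\|q\|\|f\|$, we have
\begin{equation}\label{low1}
\|\ft{Lf}\|_{L^2(0,\eta)}\les\eta^{\frac12}\|f\|,\qquad0<\eta\le1.
\end{equation}
Write $p=\ind_{[-\theta,\theta]}(L)p+Lf$ with $\theta$ small, and recall that $\nu(\{0\})=0$. We deduce that
\begin{equation}\label{low2}
\nu_{q_n}\to\nu\ \text{ and }\ \eta_n\to0\quad\Longrightarrow\quad\|S_{\eta_n}q_n\|\to0.
\end{equation}

\subsection{ILW as a forced Lax equation}
For a smooth solution, define on $L^2(\R)$
\[
K=D-q,\qquad\mathcal Pf=iK^2f+i(|D|q-q^2)f=iD^2f-2\dx(qf)+2p_xf,
\]
and let $P=\Pi\mathcal P$ on $L^2_+$. For smooth $f\in L^2_+$ and $w\in L^2_-$,
\begin{equation}\label{proj}
Kf=Lf-\HH_qf,\qquad\mathcal Pf=Pf-2\dx\HH_qf,\qquad\Pi\mathcal Pw=-2\Pi(qw_x).
\end{equation}
The Lax identities for BO (see \cite{KLV} or \cite[Section~3]{BKV}) become
\begin{equation}\label{lax}
\dt L=[P,L]-\TT_{g_x},\qquad\dt p=Pp+\Pi g_x.
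\end{equation}
Let $U(t)$ be the unitary propagator of the skew-adjoint operators $P(t)$. By \eqref{gbd},
\begin{equation}\label{almost}
\|U(t)^*L(t)U(t)-L(0)\|\les t\dl^{-\frac52},\qquad\|U(t)^*p(t)-p(0)\|\les t\dl^{-2}.
\end{equation}
Duhamel's formula and Fourier inversion also give, for $F\in C_c^\infty(\R)$,
\begin{equation}\label{FL}
\big\|\dt e^{ikL}-[P,e^{ikL}]\big\|\les|k|\dl^{-\frac52},\qquad\|(\dt-P)F(L)p\|\les\dl^{-2}\|\jb k\ft F\|_{L^1}.
\end{equation}

\begin{lemma}\label{L:comm}
We have $\big\|[P,\TT_a]-2\TT_{a'}L\big\|\les[a]_{3/2}+[a]_2$.
\end{lemma}
\begin{proof}
By superposition, we may take $a=e^{i\eta x}$. Then $[\mathcal P,a]=ia(2\eta K+\eta^2)$, and \eqref{proj} yields
\[
[P,\TT_a]f-2\TT_{a'}Lf=i\eta^2\TT_af-2\dx\Pi(a\HH_qf)+2\Pi(q\,\dx\HH_af).
\]
Both $\Pi(a\HH_qf)$ and $\HH_af$ have frequencies in $[-|\eta|,|\eta|]$. The Fourier transform of the former is bounded by $\|q\|\|f\|$, and $\|\dx\HH_af\|_{L^\infty}\les|\eta|^{3/2}\|f\|$. The claim follows.
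\end{proof}

\section{Separation by velocities}\label{S:3}

Let $t_n\to+\infty$, and let $\Lambda_n(x)=-x/(2t_n)$. For real $q_n\in L^2$, write $L_n=L_{q_n}$ and $p_n=\Pi q_n$. We call $(q_n,t_n)$ \emph{ballistic} if $\nu_{q_n}\to\nu$ and
\begin{equation}\label{ball}
\|F(L_n)p_n-F(\Lambda_n)p_n\|\to0
\end{equation}
for all $F\in C_0(\R)$. By Lemma~\ref{L:spec}(i), this property is unchanged when $q_n$ is modified by $o(1)$ in $L^2$. By Fourier inversion and density, it suffices to verify \eqref{ball} for $F(\la)=e^{ik\la}$, $k\in\R$.

For a ballistic sequence, the image of $|p_n|^2dx$ under $\Lambda_n$ also converges to $\nu$. Approximation in $L^2(\nu)$ then extends \eqref{ball} to every bounded $F$ which is continuous $\nu$-almost everywhere. This section is devoted to the next two statements.

\begin{proposition}\label{P:ball}
Let $q_n$ be smooth solutions with depths $\dl_n\in[1,\infty]$ such that $q_n(0)\to q_0$ in $L^2$, and let $t_n\to\infty$. Then $(q_n(t_n),t_n)$ is ballistic in each of the following cases:

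\textup{(a)} $t_n/\dl_n^2\to0$;

\textup{(b)} $\dl_n\to\infty$ and $q_n(0)$ is bounded in $H^1$.

\noindent In both cases, $\nu_{q_n(s_n)}\to\nu$ for every choice of $s_n\in[0,t_n]$.
\end{proposition}

\begin{proposition}\label{P:struct}
Let $(q_n,t_n)$ be ballistic, and put $p_n^c=\ind_{(0,\infty)}(L_n)p_n$. Then $y_j[q_n]$ is defined for each $\ka_j$ and large $n$, $y_j[q_n]/t_n\to2\ka_j$, and
\begin{equation}\label{decomp}
\lim_{J\to\infty}\limsup_{n\to\infty}\Big\|q_n-\sum_{j\le J}R_{\ka_j}(\cdot-y_j[q_n])-2\Re p_n^c\Big\|=0.
\end{equation}
Moreover, $p_n^c(\cdot+x_n)\wto0$ for every sequence $x_n$, and
\begin{equation}\label{out}
\|e^{ikD}p_n^c-e^{ik\Lambda_n}p_n^c\|\to0,\qquad k\in\R.
\end{equation}
\end{proposition}

In particular, a ballistic sequence satisfies
\begin{equation}\label{weak}
q_n(\cdot+x_n)\wto
\begin{cases}R_{\ka_j}(\cdot+x_*)&\text{if }x_n-y_j[q_n]\to x_*\in\R,\\
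0&\text{if }|x_n-y_j[q_n]|\to\infty\text{ for every }j.\end{cases}
\end{equation}
We also recall from \cite{ABFS} that \eqref{eq} conserves
\[
\int\tfrac12q_x^2+\tfrac32(Mq)^2-3q^2Mq+q^4\,dx.
\]
By the Gagliardo--Nirenberg inequality, $H^1$ solutions are therefore bounded in $H^1$ uniformly in $t$ and $\dl\ge1$.

\begin{proof}[Proof of Theorem~\ref{T:global}]
Put $y_j^\dl(t)=y_j[q_\dl(t)]$ when this is defined, and $y_j^\dl(t)=0$ otherwise. For BO we have $y_j^\infty(t)=y_j+2\ka_jt$; see \cite{FR} or Lemma~\ref{L:speed}. The series in the theorem converges uniformly because $\|R_{\ka_j}\|_{L^\infty}=4\ka_j$ is summable.

It suffices to consider sequences $\dl_n\to\infty$ and $t_n\to t_*\in[0,\infty]$. If $t_*<\infty$, then $q_{\dl_n}(t_n)$ and $q_\infty(t_n)$ tend to $q_\infty(t_*)$ in $L^2$ by \cite{CLOP}, and hence in $L^\infty$ by the $H^1$ bound. We conclude by the continuity of $y_j[\cdot]$.

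If $t_*=\infty$, let $q_n$ be either $q_{\dl_n}(t_n)$ or $q_\infty(t_n)$. By smooth approximation and Proposition~\ref{P:ball}, $(q_n,t_n)$ is ballistic. Any sequence $x_n$ has a subsequence covered by \eqref{weak}, and the convergence there is pointwise by the $H^1$ bound. It follows that $q_n-\sum_jR_{\ka_j}(\cdot-y_j[q_n])\to0$ in $L^\infty$. Subtracting the two cases, and using $y_j[q_n]/t_n\to2\ka_j$, we obtain the theorem.
\end{proof}

\subsection{Times below $\dl^2$}
We prove Proposition~\ref{P:ball}(a), omitting the index $n$. The convergence of the spectral measures follows from \eqref{almost}. Fix $k$, let $\eta=k/(2t)$, and put $Y(s)=\TT_{e^{i\eta x}}e^{2i\eta sL(s)}$. By Lemma~\ref{L:comm}, \eqref{lax} and \eqref{FL},
\[
\|(\partial_s-P)Yp\|\les_kt^{-\frac32}+\dl^{-2},\qquad0\le s\le t.
\]
Thus $Y(t)p(t)=U(t)Y(0)p(0)+o(1)=p(t)+o(1)$. Since $e^{i\eta x}e^{ikL}p(t)$ has the same norm as $p(t)$, the projection in $Y(t)$ can be dropped. This is \eqref{ball} for $F=e^{ik\la}$.\qed

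\subsection{Arbitrary times}
We prove Proposition~\ref{P:ball}(b). By (a), we may assume that the depths are finite. We use the B\"acklund transformation which generates the conservation laws of ILW \cite{SAK}. Let
\[
N=\frac{D}{1-e^{-2\dl D}}=\tfrac12(M+D)=D\Pi+\tfrac12\Q\ge0,\qquad\rho(z)=z-1+e^{-z}.
\]
Fix $b$ large in terms of the uniform $H^1$ bound; constants may now depend on $b$ and on this bound. The map $W\mapsto(N+b)^{-1}(q+b\rho(W))$ is a contraction on a ball of radius $O(1/b)$ in $H^1(\R;\mathbb C)$. Its fixed point solves
\begin{equation}\label{miura}
q=NW+b(1-e^{-W}).
\end{equation}
It depends analytically on $q$ and commutes with translations, so it is smooth when $q$ is. Put $\varrho=b\rho(W)=(N+b)W-q$.

\begin{lemma}\label{L:law}
For a smooth solution,
\begin{equation}\label{law}
\dt\varrho=\dx\big[q^2-2b\varrho-D\varrho-(NW)^2\big]-b\,W_xMW.
\end{equation}
\end{lemma}
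\begin{proof}
The addition formula for $\coth$ gives, on the Fourier side,
\begin{equation}\label{cotlar}
N(W_xMW)=\dx(NW)^2.
\end{equation}
Let $Z=MW_x-2qW_x-iW_x^2$ and $E=be^{-W}$. Since $q_x=(N+E)W_x$,
\[
(N+E)Z-\dx(Mq-q^2)=[E,M]W_x-2[N,q]W_x-i(N+E)(W_x^2).
\]
Insert $q=NW+b-E$. The terms containing $E$ cancel, because $2[N,E]=[M,E]+iEW_x$. The other terms sum to $\dx(NW)^2-N(W_xMW)=0$. Hence $(N+E)Z=q_t=(N+E)W_t$. As $\|E-b\|_{L^\infty}<b$, the operator $N+E$ is injective, and so
\[
W_t=Z=\dx(MW-2\varrho)-W_xMW.
\]
Now apply $N+b$, subtract $q_t$, and use \eqref{cotlar} and $M-2N=-D$.
\end{proof}

We next relate $\varrho$ to $L$. Write $W_+=\Pi W$, $W_-=\Pi_-W$ and $v=e^{W_+}-1\in H^1_+$. Multiplying \eqref{miura} by $1+v$ gives
\[
q(1+v)=(D+b)v+b(1-e^{-W_-})+O_{L^2}(\dl^{-1}).
\]
Its two projections show that $v=(L+b)^{-1}p$ and $b(1-e^{-W_-})=\Pi_-(\bar p(1+v))$, up to $O_{L^2}(\dl^{-1})$. Since $\rho(W)=\rho(W_+)+\rho(W_-)+(1-e^{-W_+})(1-e^{-W_-})$, we obtain
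\begin{equation}\label{link}
\varrho=\bar p\,(L+b)^{-1}p+b\rho(W_+)+b\rho(W_-)-(1-e^{-W_+})\Pi(\bar pv)+O_{L^1}(\dl^{-1}).
\end{equation}
The three middle terms are products of the type \eqref{hardy}, so their integrals vanish. By \eqref{law}, $\int\varrho$ is conserved. Thus $\int(\la+b)^{-1}d\nu_{q(t)}$ varies by $O(\dl^{-1})$ over all times, for every large $b$. The total mass of $\nu_{q(t)}$ is conserved as well. This proves that $\nu_{q_n(s_n)}\to\nu$ for all $s_n$.

Fix $k$, and let $\eta=-k/(2t_n)$, so that $e^{i\eta x}=e^{ik\Lambda_n}$. For $\tau\in[0,1]$, define a complex measure $\mu^n_\tau$ by
\[
\int F\,d\mu_\tau^n=\jb{F(L)p,e^{i\eta x}p},\qquad q=q_n(\tau t_n).
\]
Since $|\mu^n_\tau|(I)\le\nu_q(I)^{1/2}\|p\|$ for Borel sets $I$, these measures are uniformly bounded and tight. Also $\mu_0^n\to\nu$. The fixed point equation gives $|\ft W|\les|\ft q|+1$. Hence \eqref{hardy}, \eqref{low2} and \eqref{link} show, uniformly in $\tau$, that
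\[
\ft\varrho(\eta)=\int\frac{d\mu^n_\tau}{\la+b}+o(1),\qquad\ft{q^2}(\eta)=2\mu_\tau^n(\R)+o(1),\qquad\ft{(NW)^2}(\eta)=o(1).
\]

The symmetrised symbol of $W_xMW$ is $\frac i2(\xi_1M(\xi_2)+\xi_2M(\xi_1))$, and this is $O(\eta^2+|\eta|/\dl)$ when $\xi_1+\xi_2=\eta$. Indeed, the contribution of $|D|$ vanishes unless $\xi_1\xi_2>0$. That of $\Q$ is a multiple of
\[
\eta\big(\Q(\xi_1)+\Q(\xi_2)\big)-\big(\xi_1\Q(\xi_1)+\xi_2\Q(\xi_2)\big),
\]
and $\xi\Q(\xi)$ is odd with Lipschitz constant $O(\dl^{-1})$. Evaluating \eqref{law} at frequency $\eta$ and integrating in time, we arrive at
\[
\int\frac{d(\mu^n_\tau-\nu)}{\la+b}=-ik\int_0^\tau\!\!\int\frac{\la\,d\mu^n_{\tau'}}{\la+b}\,d\tau'+o(1).
\]
By Arzel\`a--Ascoli and tightness, along a subsequence $\mu_\tau^n$ converges for every $\tau$ to a weakly continuous family $\mu_\tau$. Uniqueness of the Stieltjes transform gives $\mu_\tau=\nu-ik\la\int_0^\tau\mu_{\tau'}d\tau'$. Solving this on bounded sets of $\la$, we find $\mu_\tau=e^{-ik\tau\la}\nu$. At time $t_n$, therefore, $\jb{e^{ikL}p,e^{ik\Lambda_n}p}\to\nu(\R)=\lim\|p\|^2$. This is \eqref{ball} for $F=e^{ik\la}$.\qed

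\subsection{Structure of ballistic sequences}
We prove Proposition~\ref{P:struct}. Every eigenvalue $-\ka$ of $L_n$ is an atom of $\nu_{q_n}$ of mass $2\pi\ka$. Hence $\nu_{q_n}\to\nu$ forces $\ka_j[q_n]\to\ka_j$, and a fixed small interval $I$ around $-\ka_j$ eventually contains no other spectrum of $L_n$.

Let $\alpha_n\phi_n$ and $m_n$ be as in \eqref{FA} for this eigenvalue. Then $|\phi_n|\les\jb{x-y_j[q_n]}^{-1}$, while $\alpha_n\phi_n=\ind_I(\Lambda_n)p_n+o(1)$ by \eqref{ball}. As $I$ is arbitrarily small, $y_j[q_n]/t_n\to2\ka_j$. Next, $m_n=F(L_n)p_n+o(1)$ with $F=(\la+\ka_j)^{-1}\ind_{\R\setminus I}$. So $m_n\to0$ in $L^2(\{\Lambda_n\in I\})$, again by \eqref{ball}. Formula \eqref{FA} now gives
\[
\alpha_n\phi_n=\Pi R_{\ka_j}(\cdot-y_j[q_n])+o(1).
\]
The squared norm of the remaining nonpositive spectral part of $p_n$ tends to $2\pi\sum_{j>J}\ka_j$. This proves \eqref{decomp}.

Let $F\in C_c(0,\infty)$. The functions $f_n=F(L_n)p_n$ are bounded in $H^1$, and we claim that $\|f_n\|_{L^\infty}\to0$. Otherwise, along a subsequence, $f_n(\cdot+x_n)\to f\ne0$ weakly in $H^1$ and locally uniformly, and $q_n(\cdot+x_n)\wto q_*$. By \eqref{ball}, we may assume that $\Lambda_n(x_n)\to\la\in\operatorname{supp}F$. Passing to weak limits in $L_nf_n=\Lambda_nF(\Lambda_n)p_n+o(1)$ gives $L_{q_*}f=\la f$. This contradicts Lemma~\ref{L:spec}(ii).

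The claim applies to $e^{ik\la}F(\la)$ as well, so $\TT_{q_n}e^{ikL_n}f_n\to0$ for every $k$. By Duhamel's formula and \eqref{ball},
\[
e^{ikD}f_n=e^{ikL_n}f_n+o(1)=e^{ik\Lambda_n}f_n+o(1).
\]
Letting $F$ increase to $\ind_{(0,\infty)}$ proves both assertions about $p_n^c$.\qed

\section{Motion of the solitons}\label{S:4}

Given $A\ge1$ and an index $j$, we call $q$ \emph{$A$-admissible} if $\|q\|\le A$ and $-\ka_j[q]$ lies at distance at least $1/A$ from the rest of the spectrum of $L_q$. Constants in this section depend only on $A$. We drop the index $j$ and write $\ka(t),y(t)$ along a solution.

\begin{proposition}\label{P:sol}
Let $q$ be a smooth solution with $q(0)$ $A$-admissible. If $\dl$ is large in terms of $A$ and $1\le T\le\dl^2$, then
\[
\Big|y(T)-y(0)-2\ka(0)T+\frac{T\,g(0,y(0))}{\ka(0)}\Big|\les\frac{T^{1/2}}\dl.
\]
\end{proposition}

\begin{proof}[Proof of Corollary~\ref{C:sharp}]
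By \eqref{gamma}, the functional $q_0\mapsto\gamma_\dl$ on $H^s\cap L^r$ has norm comparable to $\dl^{-1-1/r}$. For the lower bound, test it on $\dl^{-1/r}\mathcal K(x/\dl)$. If $r>1$, the density of $C_c^\infty$ gives $\gamma_\dl=o(\dl^{-1-1/r})$ for each $q_0$. Sufficiency now follows from Theorem~\ref{T:iff}.

Suppose that $r>1$ and $T_{\dl_n}\dl_n^{-1-1/r}\to\infty$ for some $\dl_n\to\infty$. After decreasing $T_\dl$, we may assume that $T_\dl=o(\dl^2)$. By the uniform boundedness principle, $T_{\dl_n}\gamma_{\dl_n}$ is unbounded for a dense set of data. This set meets the nonempty open set of data with a soliton, and Theorem~\ref{T:iff} shows that \eqref{DW} fails.

Finally, let $r=1$ and $T_{\dl_n}\ge t_n:=\tau\dl_n^2$ with $0<\tau\le1$. For $j=1$ and some $A$, an $L^2$-neighbourhood of $R_1$ consists of $A$-admissible functions. It contains functions $q_0\in C_c^\infty$ with arbitrarily large integral. By \eqref{gamma}, $t_ng(0,y_1)\to\frac{\pi\tau}{12}\int q_0$. If $\int q_0$ is large enough, Proposition~\ref{P:sol} shows that $y_1[q_{\dl_n}(t_n)]-y_1[q_\infty(t_n)]$ is bounded and stays away from zero. By Proposition~\ref{P:ball}(b) and \eqref{weak}, \eqref{DW} fails.
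\end{proof}

\subsection{The speed of the centre}

\begin{lemma}\label{L:speed}
While a smooth solution is $A$-admissible, $y$ is Lipschitz and $\dot y=2\ka+O(\dl^{-2})$.
\end{lemma}
\begin{proof}
By \eqref{lax}, for a suitable choice of the phase of $\phi$ we have $\dt\phi=P\phi+\phi_1$, where $\phi_1\perp\phi$ and $(L+\ka)\phi_1=\TT_{g_x}\phi-\jb{g_x\phi,\phi}\phi$. Thus $\|\phi_1\|\les\dl^{-2}$. The Fourier transform of the same equation gives $\|\ft\phi_1\|_{L^\infty}\les\dl^{-2}$. Take $a(x)=\sin(\eta x)/\eta$ with $0<\eta\le1$. By Lemma~\ref{L:comm},
\[
\frac d{dt}\int a|\phi|^2=2\ka\int a'|\phi|^2+O(\eta^{\frac12})+2\Re\int\frac{a(x)-a(y)}{x-y}\,\phi_1\,\overline{(x-y)\phi}\,dx.
\]
The difference quotient is an average of cosines, so it is bounded and its Fourier transform is bounded in $L^1$. Also $(x-y)\phi$ is the sum of a constant of modulus $|c|$ and $(X-y)\phi$. The last term is therefore $O(\dl^{-2})$, uniformly in $\eta$. We integrate in time and let $\eta\downarrow0$. Since $\int e^{-i\eta x}|\phi|^2=1-i\eta\jb{X\phi,\phi}+o(\eta)$, we have $\int a|\phi|^2\to y$.
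\end{proof}

\subsection{Comparison with the Lax operator of ILW}
For finite $\dl$, consider the self-adjoint operator $\mathbb L_q=D+e^{-2\dl D}-q$ on $L^2(\R)$. Up to a frequency shift and an additive constant, this is the ILW Lax operator used by Harrop-Griffiths--Killip--Vi\c san \cite{HKV}.

\begin{lemma}\label{L:eig}
Let $q$ be $A$-admissible and let $\dl$ be large. Within distance $1/(2A)$ of $-\ka-\frac{\log\ka}{2\dl}$, the spectrum of $\mathbb L_q$ consists of one simple eigenvalue
\begin{equation}\label{ell}
\ell=-\ka-\frac{\log\ka}{2\dl}+\frac{(\Q q)(y)}{2\ka}+O(\dl^{-2}).
\end{equation}
Along an $A$-admissible smooth solution, $\ell$ is constant.
\end{lemma}
\begin{proof}
Translate so that $y=0$. By a frequency shift, $\mathbb L_q+\ka+\frac{\log\ka}{2\dl}$ is unitarily equivalent to
\[
\mathbb A=\omega(D)-q,\qquad\omega(\xi)=\xi+\ka+\ka e^{-2\dl\xi}\ge\ka+\tfrac\ka2e^{-2\dl\xi}.
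\]
The essential spectrum of $\mathbb A$ lies in $[\ka,\infty)$, and $\ka\ge1/A$. Suppose that $\mathbb A\psi=z\psi$ with $\|\psi\|=1$ and $|z|\le1/(2A)$. Then $|\ft\psi|\les(1+e^{-2\dl\xi})^{-1}$, whence
\[
\|\Pi_-\psi\|_{H^1}+\|(L+\ka-z)\Pi\psi\|\les\dl^{-\frac12}.
\]
So $\psi$ is within $O(\dl^{-1/2})$ of a multiple of $\phi$. There is thus at most one such eigenvalue, counted with multiplicity.

We use the trial function $\psi=\omega(D)^{-1}(q\phi)=\phi+\zeta$. Here $\ft\zeta=d\cdot\ft{q\phi}$, with
\[
d=\frac1\omega-\frac{\ind_{\xi>0}}{\xi+\ka}=d_0+O(|\xi|e^{-2\dl|\xi|}),\qquad d_0=-\frac{\operatorname{sgn}\xi}{\ka(1+e^{2\dl|\xi|})}.
\]
We have $\|\zeta\|\les\dl^{-1/2}$ and $\|\zeta\|_{L^\infty}\les\dl^{-1}$. Hence $\mathbb A\psi=-q\zeta$ has norm $O(\dl^{-1})$. By the spectral theorem, the eigenvalue $z$ exists, is $O(\dl^{-1})$, and satisfies
\begin{equation}\label{temple}
z\|\psi\|^2=\jb{\mathbb A\psi,\psi}+O(\|\mathbb A\psi\|^2)=-\int q\,(\zeta\bar\phi+|\zeta|^2)\,dx+O(\dl^{-2}).
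\end{equation}

Since $xq\phi=q(c+X\phi)$ is bounded in $L^2$, we have $\ft{q\phi}=\alpha+O(|\xi|^{1/2})$. Define $\zeta_0$ by $\ft\zeta_0=\alpha d_0$. Explicitly,
\[
\zeta_0=c\Big(k_\dl(x)-\frac1x\Big),\qquad k_\dl(x)=\frac\pi{2\dl\sinh(\pi x/2\dl)}.
\]
Then $\|\zeta-\zeta_0\|\les\dl^{-1}$, so $\int q|\zeta|^2=\int q|\zeta_0|^2+O(\dl^{-2})$. As $d_0$ is odd,
\[
\int q\zeta\bar\phi\,dx=\frac1{2\pi}\int d\,\big(2\alpha\Re\ft{q\phi}-\alpha^2+O(|\xi|)\big)d\xi=2\Re\int q\zeta_0\bar\phi\,dx+O(\dl^{-2}).
\]
Finally, $|\zeta_0/x|\les\dl^{-2}$ allows us to replace $\phi=(c+X\phi)/x$ by $c/x$. The right-hand side of \eqref{temple} becomes
\[
|c|^2\int q\,\big(x^{-2}-k_\dl^2\big)dx+O(\dl^{-2})=\frac{(\Q q)(0)}{2\ka}+O(\dl^{-2}),
\]
by \eqref{gamma} and $|c|^2=1/(2\pi\ka)$. This is $O(\dl^{-3/2})$, and $\|\psi\|^2=1+O(\dl^{-1/2})$. We obtain \eqref{ell}.

The conservation of $\ell$ is the isospectrality of the ILW flow, which we verify directly. Let now $\mathbb L_q\psi=\ell\psi$ with $\|\psi\|=1$, and put $v=e^{-2\dl D}\psi$ and $w=|\psi|^2$. For smooth $q$, both $\psi$ and $v$ lie in $H^\infty$. We have $Dw=\bar v\psi-\bar\psi v$ and $\ft{\bar\psi v}=e^{-2\dl\xi}\,\ft{\bar v\psi}$. It follows that $Mw=2\Re(\bar\psi v)$, that is, $Mw-2qw=2\ell w-2\Re(\bar\psi D\psi)$. Therefore
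\[
\dot\ell=-\int q_tw=-\int q_x(Mw-2qw)=-2\ell\int q_xw+2\int q_x\Re(\bar\psi D\psi).
\]
The last two integrals are multiples of $\jb{[\mathbb L_q,D]\psi,\psi}$ and $\jb{[\mathbb L_q,D^2]\psi,\psi}$, which vanish.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:sol}]
By \eqref{almost}, the solution is $2A$-admissible on $[0,T]$. For $\dl=\infty$, Lemma~\ref{L:speed} suffices. For finite $\dl$, Lemma~\ref{L:eig} and \eqref{gbd} first give $\ka(t)=\ka(0)+O(\dl^{-3/2})$. Using \eqref{ell} once more, together with Lemma~\ref{L:speed}, we find
\[
\dot y=2\ka(0)+\frac{g(t,y(t))-g(0,y(0))}{\ka(0)}+O(\dl^{-2}).
\]
By \eqref{gbd} and \eqref{Gbd}, it follows that $\frac d{dt}G(t,y(t))=2\ka(0)g(t,y(t))+O(\eps/T)$. Hence $\int_0^Tg(t,y(t))\,dt=O(\eps)$, and we conclude by integrating $\dot y$.
\end{proof}

\section{Scattering of the radiation}\label{S:5}

For a smooth solution, we use the primitive
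\[
\Phi(t,x)=\int_0^xq(0,x')\,dx'+\int_0^t(Mq-q^2)(s,x)\,ds,\qquad\Phi_x=q.
\]

\begin{proposition}\label{P:rad}
There is $\beta\in L^2_+$, depending only on $q_0$, such that in the setting of Proposition~\ref{P:ball}\textup{(a)} the function $p_n^c$ associated with $q_n(t_n)$ satisfies
\[
\|p_n^c-e^{i\Phi_n(0)}e^{it_nD^2}\beta\|\to0.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{T:asymp}]
By well-posedness, there are smooth solutions $q_n$ of depth $\dl_n$ with
\[
\|q_n(t_n)-q_{\dl_n}(t_n)\|+t_n\|q_n(0)-q_0\|\to0.
\]
Apply Proposition~\ref{P:ball}(a) and \eqref{decomp}. We have $t_n(\ka_j[q_n(0)]-\ka_j)\to0$, $y_j[q_n(0)]\to y_j$ and $t_n\|g_x\|_{L^\infty}\to0$. Thus Proposition~\ref{P:sol} gives
\[
y_j[q_n(t_n)]=y_j+2\ka_jt_n-t_n\gamma_{\dl_n}/\ka_j+o(1).
\]
The radiation is given by Proposition~\ref{P:rad}. There we may replace $\Phi_n(0)$ by $\int_0^xq_0$, since the difference tends to zero uniformly on $|x|\le t_n^2$.
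\end{proof}

\subsection{Wave operators}
We compare $L$ with $K=e^{i\Phi}De^{-i\Phi}$. A stationary form of this comparison is used in \cite{PT,FR}. We need a time-dependent form, with bounds that are uniform in $q$.

Pearson's theorem \cite[Theorem~XI.7]{RS} states that if $A_1,A_2$ are self-adjoint, $J$ is bounded and $A_1J-JA_2$ is trace class, then $e^{i\sigma A_1}Je^{-i\sigma A_2}$ converges strongly on the absolutely continuous subspace of $A_2$ as $\sigma\to\infty$. We also use Rosenblum's estimate, which in our setting follows from Plancherel's theorem: for a Hilbert--Schmidt operator $B$,
\begin{equation}\label{HS}
\int_\R\|B\,h(\cdot-\sigma)\|^2d\sigma\le\|B\|_{\rm HS}^2\|\ft h\|_{L^\infty}^2.
\end{equation}

Let $\mathcal D=\{h:\ft h\in C_c^\infty(0,\infty)\}$. Let $\Phi$ be any real function with $\Phi'=q\in L^2$, and put $\chi_\sigma=e^{i\Phi}h(\cdot-\sigma)=e^{-i\sigma K}\chi_0$. If $\ft h$ is supported in $[\la_0,\infty)$ with $\la_0>0$, then
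\begin{equation}\label{theta}
\Pi_-\chi_\sigma=\Pi_-\big(\theta\,h(\cdot-\sigma)\big),\qquad\theta=D^{-1}\ind_{(-\infty,-\la_0)}(D)(qe^{i\Phi})\in H^1,
\end{equation}
because $e^{i\Phi}-\theta$ has frequencies in $[-\la_0,\infty)$. In particular, $\Pi_-\chi_\sigma\to0$ in $H^1$ for $h\in\mathcal D$.

\begin{lemma}\label{L:wave}
The limit $\Omega_\Phi h=\lim_{\sigma\to+\infty}e^{i\sigma L}\Pi\chi_\sigma$ defines a unitary map from $L^2_+$ onto the range of $\ind_{(0,\infty)}(L)$, and $L\Omega_\Phi=\Omega_\Phi D$. With the normalisation $\Phi(0)=0$, it is strongly continuous in $q\in L^2$. For $h\in\mathcal D$,
\begin{equation}\label{tail}
\|\Omega_\Phi h-e^{i\Phi}h\|^2\le C\Big(\int_0^\infty\|\Pi_-\chi_\sigma\|^2d\sigma\Big)^{\frac12},
\end{equation}
where $C$ depends only on a bound for $\|q\|$, on $\|\ft h\|_{L^\infty}$ and on $\operatorname{supp}\ft h$.
\end{lemma}
\begin{proof}
Let $F\in C_c^\infty(0,\infty)$ be real. The operators $qF(L)$ and $\Pi_-F(K)$ are Hilbert--Schmidt, by Lemma~\ref{L:spec}(i) and \eqref{theta}. Since $L\Pi-\Pi K=\Pi q\Pi_-$, Pearson's theorem applies to $J=F(L)\Pi F(K)$ and to $J^*$.

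The operator $F(L)\Pi-\Pi F(K)$ is compact, because this is true of resolvents. So the cut-offs can be removed on absolutely continuous vectors with spectral support in $\{F=1\}$. This shows that $\Omega_\Phi$ exists, and the intertwining relation follows from its definition. It is isometric because $\Pi_-\chi_\sigma\to0$. If $\psi$ has spectral support in $\{F=1\}$, then by Lemma~\ref{L:spec}(iv) $e^{i\sigma K}e^{-i\sigma L}\psi$ converges to some $e^{i\Phi}h$ with $h\in L^2_+$, and $\Omega_\Phi h=\psi$. This identifies the range.

Now take $h\in\mathcal D$ and $F=1$ on $\operatorname{supp}\ft h$. We have
\[
\frac d{d\sigma}\jb{e^{i\sigma L}\Pi\chi_\sigma,\Omega_\Phi h}=i\jb{\Pi_-\chi_\sigma,\,qF(L)\Omega_\Phi h(\cdot-\sigma)}.
\]
Hence \eqref{HS} gives
\[
\big|\|h\|^2-\jb{e^{i\sigma_0L}\Pi\chi_{\sigma_0},\Omega_\Phi h}\big|\le C\Big(\int_{\sigma_0}^\infty\|\Pi_-\chi_\sigma\|^2d\sigma\Big)^{\frac12}.
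\]
The case $\sigma_0=0$ implies \eqref{tail}. When $\Phi(0)=0$, the map $q\mapsto\theta\in L^2$ is continuous, and $\int_\R\|\theta h(\cdot-\sigma)\|^2d\sigma=\|\theta\|^2\|h\|^2$. The limit defining $\Omega_\Phi h$ is therefore uniform on compact sets of $q$. Continuity follows.
\end{proof}

At late times, the wave operator reduces to the gauge factor.

\begin{lemma}\label{L:late}
Let $(q_n,t_n)$ be ballistic, $\Phi_n'=q_n$, $h\in\mathcal D$ and $h_n=e^{it_nD^2}h$. Then $\|\Omega_{\Phi_n}h_n-e^{i\Phi_n}h_n\|\to0$.
\end{lemma}
\begin{proof}
We first show that the functions $\theta_n$ in \eqref{theta} satisfy
\begin{equation}\label{thloc}
\|\ind_I(-D)\theta_n-\ind_I(\Lambda_n)\theta_n\|\to0\qquad\text{for every interval }I.
\end{equation}
Insert \eqref{decomp} for the factor $q_n$ in $q_ne^{i\Phi_n}$. By \eqref{weak}, the $j$th soliton contributes, up to a translation, a constant phase and $o(1)$,
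\[
R_{\ka_j}e^{i\int_0^xR_{\ka_j}}=\frac{4\ka_j}{(1-2i\ka_jx)^2}\in L^2_+.
\]
This does not affect $\theta_n$.

Again by \eqref{weak}, for fixed $k$ the increment $\Phi_n(x+k)-\Phi_n(x)$ tends to zero uniformly on $x<0$. Also $p_n^c=\ind_{x<0}\,p_n+o(1)$. Hence \eqref{out} holds for $e^{\pm i\Phi_n}p_n^c$ as well. As with \eqref{ball}, $F(D)$ and $F(\Lambda_n)$ then agree asymptotically on these two sequences for every bounded piecewise continuous $F$, since $\nu$ has no atom in $[0,\infty)$. Thus $e^{i\Phi_n}p^c_n$ contributes $o(1)$ to $\theta_n$, and the contribution of $\overline{e^{-i\Phi_n}p_n^c}$ satisfies \eqref{thloc}.

By stationary phase, $\ind_I(D)h_n-\ind_I(\Lambda_n)h_n\to0$ too. Given $\eta>0$, partition $\R$ into finitely many intervals $I_1<I_2<\cdots$ with $\|\ind_{I_l}(D)h\|\le\eta$. Put $\theta^l=\ind_{I_l}(\Lambda_n)\theta_n$ and $h^l=\ind_{I_l}(\Lambda_n)h_n$. The bilinear map
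\[
\mathcal B(\theta,h)=\Pi_-(\theta\,h(\cdot-\sigma))\in L^2(\{\sigma>0\}\times\R)
\]
has norm at most one. If $l>l'$, then $\theta^l$ lies to the left of $h^{l'}$, so $\mathcal B(\theta^l,h^{l'})=0$. If $l<l'$, we replace both cut-offs by the corresponding Fourier cut-offs. The product then lies in $L^2_+$, so $\mathcal B(\theta^l,h^{l'})\to0$. Since the $\theta^l$ have disjoint supports, the sum of the diagonal terms has squared norm at most $\sum_l\|\theta^l\|^2\|h^l\|^2\les\eta^2+o(1)$. Thus $\mathcal B(\theta_n,h_n)\to0$, and \eqref{tail} completes the proof.
\end{proof}

\subsection{Evolution of the scattering data}
Let $q$ be a smooth solution, $1\le T\le\dl^2$ and $\eps=T^{1/2}/\dl$. Let $V(t)$ be the unitary propagator of $P+i\TT_g$.

\begin{lemma}\label{L:trace}
For $h\in\mathcal D$, we have $\|\Omega_{\Phi(T)}e^{iTD^2}h-V(T)\Omega_{\Phi(0)}h\|\les\eps\|\ft h\|_{L^\infty}$.
\end{lemma}
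\begin{proof}
Since $[i\TT_g,D]=-\TT_{g_x}$ and $\TT_g\TT_q=\TT_{gq}-\HH_g^*\HH_q$, we can rewrite \eqref{lax} as
\[
\dt L=[P+i\TT_g,L]+i(\HH_q^*\HH_g-\HH_g^*\HH_q).
\]
The operator $\HH_g^*\HH_q$ is an integral of rank one operators over the intermediate frequency $\xi<0$. Its trace norm is therefore at most
\[
C\|q\|\int_{-\infty}^0\|\ft g\|_{L^2(-\infty,\xi)}\,d\xi\les\dl^{-2}.
\]
Hence $\widetilde L:=V(T)^*L(T)V(T)=L(0)+\mathcal C$, where $\mathcal C$ has trace norm $O(\eps^2)$.

The function $\chi_\sigma(t)=e^{i\Phi(t)}e^{itD^2}h(\cdot-\sigma)$ solves $\dt\chi_\sigma=(\mathcal P+ig)\chi_\sigma$ exactly. By \eqref{proj},
\[
(\dt-P-i\TT_g)\Pi\chi_\sigma=\Pi(ig-2q\dx)\Pi_-\chi_\sigma.
\]
By \eqref{theta}, this tends to zero in $L^1([0,T];L^2)$ as $\sigma\to\infty$. Set $\Xi_0=\Omega_{\Phi(0)}h$ and $\Xi_1=V(T)^*\Omega_{\Phi(T)}e^{iTD^2}h$. It follows that $\Xi_1=\lim e^{i\sigma\widetilde L}e^{-i\sigma L(0)}\Xi_0$, and so
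\[
\|h\|^2-\jb{\Xi_0,\Xi_1}=i\int_0^\infty\jb{\mathcal Ce^{-i\sigma L(0)}\Xi_0,e^{-i\sigma\widetilde L}\Xi_1}\,d\sigma.
\]
Each of $e^{-i\sigma L(0)}\Xi_0$ and $e^{-i\sigma\widetilde L}\Xi_1$ is a fixed isometry applied to $h(\cdot-\sigma)$. Factor $\mathcal C$ into two Hilbert--Schmidt operators and apply \eqref{HS} twice. The integral is $O(\eps^2\|\ft h\|_{L^\infty}^2)$, which proves the lemma.
\end{proof}

The solution $p$ follows $U$ rather than $V$, and $\int_0^T\|g\|_{L^\infty}dt$ may be large. On positive spectrum, a normal form removes the difference.

\begin{lemma}\label{L:NF}
For $F\in C_c^\infty(0,\infty)$, we have $\|F(L(T))p(T)-V(T)F(L(0))p(0)\|\les_F\eps$.
\end{lemma}
\begin{proof}
Put $f_k=(2L)^{-k}F(L)p$ and, with $G$ as in \eqref{Gbd},
\[
\widetilde f=\sum_{k\ge0}\frac{(-i)^k}{k!}\TT_{G^k}f_k=f_0+O_{L^2}(\eps).
\]
By \eqref{gbd}, \eqref{Gbd} and \eqref{FL}, there is $C=C(F)$ such that
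\[
\|(\dt-P)f_k\|+\|\dt G^k\|_{L^\infty}+[G^k]_{3/2}+[G^k]_2\le C^{k+1}\dl^{-2}.
\]
We also need to bound $\TT_g\TT_{G^k}-\TT_{gG^k}=-\HH_g^*\HH_{G^k}$ on $f_k=2Lf_{k+1}$. By \eqref{low1}, $\|\HH_af_k\|\le C^{k+1}[a]_{1/2}$, and $[G]_{1/2}\le([G]_0[G]_1)^{1/2}\les\dl^{-3/4}$. As $\|g\|_{L^\infty}\les\dl^{-3/2}$, this term is also at most $C^{k+1}\dl^{-2}$, after enlarging $C$. Lemma~\ref{L:comm} and \eqref{Gbd} now give
\[
(\dt-P-i\TT_g)\TT_{G^k}f_k=-k\TT_{G^{k-1}G_x}f_{k-1}-i\TT_{G^kG_x}f_k+O_{L^2}(C^{k+1}\eps/T).
\]
The explicit terms cancel in the sum over $k$. Thus $\|(\dt-P-i\TT_g)\widetilde f\|\les\eps/T$, and Duhamel's formula finishes the proof.
\end{proof}

\subsection{The phase}
It remains to show that the gauge factor does not depend on the depth in the limit. For $\la>0$, let $\Theta(\la)=\int_{(\la,\infty)}d\nu(\la')/\la'$.

\begin{lemma}\label{L:phase}
In the setting of Proposition~\ref{P:ball}\textup{(a)}, let $\Psi_n=\Phi_n(t_n)-\Phi_n(0)$. Then $\Psi_n(-2t_n\la)\to-\Theta(\la)$ in $L^1_{\rm loc}(0,\infty)$.
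\end{lemma}
\begin{proof}
We omit $n$. Fix a compact interval $I\subset(0,\infty)$, and measure errors in the norm
\[
\|w\|_*=\int_I|w(-2t\la)|\,d\la\les\min\big(t^{-1}\|w\|_{L^1},\ t^{-\frac12}\|w\|,\ \|w\|_{L^\infty}\big).
\]
Let $\mu=t^{-1/2}$. Since $\Psi_x=q(t)-q(0)$, \eqref{low2} gives $\|(1-S_\mu)\Psi\|=o(t^{1/2})$. Uniformly on $[0,t]$, it also gives $\|S_\mu Mq\|\le o(\mu)+O(\dl^{-1})=o(\mu)$ and $\|S_\mu(p^2)\|_{L^1}\les\|S_{2\mu}p\|^2=o(1)$. Therefore
\begin{equation}\label{Psi}
\Big\|\Psi+2\int_0^tS_\mu|p|^2\,ds\Big\|_*\to0.
\end{equation}
Because $\mu^{-1}=o(t)$, we may replace $|p|^2$ here by $\ind_{x<0}|p|^2$.

Take $F\in C_c^\infty(0,\infty)$ with $0\le F\le1$, and set $f=L^{-1/2}F(L)p$. For each $\tau\in(0,1]$, Proposition~\ref{P:ball}(a) applies at the times $s=\tau t$. It gives $\bar fLf=F^2(-x/2s)|p|^2+o(1)$ in $L^1$. By dominated convergence in $\tau$, we may replace $|p|^2$ in \eqref{Psi} by $\Re(\bar fLf)$, at the cost of an error $O\big(\int_{(0,\infty)}(1-F^2)\,d\nu\big)+o(1)$.

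With $v=\HH_qf$, \eqref{proj} and \eqref{FL} give
\[
\partial_s|f|^2=2\dx\Re(\bar fLf)+2\Re(\bar fv_x-\bar f_xv)+O_{L^1}(\dl^{-2}).
\]
We apply $S_\mu$ and integrate over $[0,t]\times(-\infty,x]$. By \eqref{hardy} and \eqref{low1}, the Fourier transform of the middle term is $O(\xi^2)$ for $|\xi|\le1$. Its contribution is thus $O(t\mu^{3/2})=o(t^{1/2})$ in $L^2$. The last term contributes $O(t\dl^{-2})$ in $L^\infty$. Hence, up to $o(1)$ in $\|\cdot\|_*$,
\[
2\int_0^tS_\mu\Re(\bar fLf)\,ds=\int_{-\infty}^xS_\mu\big(|f(t)|^2-|f(0)|^2\big)dx'.
\]
At $x=-2t\la$, the right-hand side converges boundedly to $\int_{(\la,\infty)}F^2(\la')\,d\nu(\la')/\la'$, by \eqref{ball} and the convergence of $f(0)$ in $L^2$. We conclude by letting $F$ increase to $\ind_{(0,\infty)}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:rad}]
Let $\Omega_0$ be the wave operator for the primitive $\int_0^xq_0$, and put $\beta_0=\Omega_0^*\Pi q_0$. By Lemma~\ref{L:wave}, $\|\beta_0\|^2=\nu((0,\infty))=\lim\|p_n^c\|^2$. Take $h\in\mathcal D$ and a real $F\in C_c^\infty(0,\infty)$ equal to $1$ on $\operatorname{supp}\ft h$. Using in turn Lemma~\ref{L:late}, Lemmas~\ref{L:trace} and~\ref{L:NF}, and the continuity in Lemma~\ref{L:wave}, we obtain
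\begin{align*}
\jb{p_n^c,e^{i\Phi_n(t_n)}e^{it_nD^2}h}&=\jb{F(L_n(t_n))p_n(t_n),\Omega_{\Phi_n(t_n)}e^{it_nD^2}h}+o(1)\\
&=\jb{F(L_n(0))p_n(0),\Omega_{\Phi_n(0)}h}+o(1)=\jb{\beta_0,h}+o(1).
\end{align*}
By density, the resulting limit also holds for $h=\beta_0$. Since the norms converge, it follows that
\[
p_n^c=e^{i\Phi_n(0)}e^{i\Psi_n}e^{it_nD^2}\beta_0+o(1).
\]
In the variable $\la=\Lambda_n(x)$, the density of $|e^{it_nD^2}\beta_0|^2dx$ converges in $L^1$ to $|\ft\beta_0|^2/2\pi$. By Lemma~\ref{L:phase}, we may therefore replace $\Psi_n$ by $-\Theta(\Lambda_n)$, with $\Theta$ extended by zero to $\la\le0$. By stationary phase, we may then replace $\Theta(\Lambda_n)$ by $\Theta(D)$. The proposition holds with $\beta=e^{-i\Theta(D)}\beta_0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABFS} L. Abdelouhab, J. L. Bona, M. Felland, J.-C. Saut, \emph{Nonlocal models for nonlinear, dispersive waves}, Phys. D 40 (1989).
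\bibitem{ACM} Y. Alama Bronsard, C. Court\`es, B. Melinand, \emph{Splitting methods for Intermediate Long Wave and perturbed Benjamin--Ono models}, arXiv:2608.05540.
\bibitem{BKV} R. Badreddine, R. Killip, M. Vi\c san, \emph{Asymptotic stability of Benjamin--Ono multisolitons in $L^2(\R)$}, arXiv:2606.12951.
\bibitem{CLOP} A. Chapouto, G. Li, T. Oh, D. Pilod, \emph{Deep-water limit of the intermediate long wave equation in $L^2$}, arXiv:2311.07997.
\bibitem{FA} A. S. Fokas, M. J. Ablowitz, \emph{The inverse scattering transform for the Benjamin--Ono equation: a pivot to multidimensional problems}, Stud. Appl. Math. 68 (1983).
\bibitem{FLZ} J. Forlano, G. Li, T. Zhao, \emph{Unconditional deep-water limit of the intermediate long wave equation in low-regularity}, arXiv:2403.06554.
\bibitem{FR} R. L. Frank, L. Read, \emph{Direct and inverse scattering for the Benjamin--Ono equation}, arXiv:2612.41256.
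\bibitem{GGM} L. Gassot, P. G\'erard, P. D. Miller, \emph{A proof of the soliton resolution conjecture for the Benjamin--Ono equation}, arXiv:2601.10488.
\bibitem{GL} L. Gassot, T. Laurens, \emph{Global well-posedness for the ILW equation in $H^s(\mathbb T)$ for $s>-\frac12$}, arXiv:2506.05149.
\bibitem{Ger} P. G\'erard, \emph{An explicit formula for the Benjamin--Ono equation}, Tunis. J. Math. 5 (2023).
\bibitem{HKV} B. Harrop-Griffiths, R. Killip, M. Vi\c san, \emph{A priori bounds and equicontinuity of orbits for the intermediate long wave equation}, arXiv:2506.23868.
\bibitem{IS} M. Ifrim, J.-C. Saut, \emph{The lifespan of small data solutions for Intermediate Long Wave equation (ILW)}, Comm. Partial Differential Equations.
\bibitem{IK} A. D. Ionescu, C. E. Kenig, \emph{Global well-posedness of the Benjamin--Ono equation in low-regularity spaces}, J. Amer. Math. Soc. 20 (2007).
\bibitem{KLV} R. Killip, T. Laurens, M. Vi\c san, \emph{Sharp well-posedness for the Benjamin--Ono equation}, Invent. Math. 236 (2024).
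\bibitem{KKD} T. Kubota, D. R. S. Ko, L. D. Dobbs, \emph{Weakly-nonlinear, long internal gravity waves in stratified fluids of finite depth}, J. Hydronautics 12 (1978).
\bibitem{Li} G. Li, \emph{Deep-water and shallow-water limits of the intermediate long wave equation}, Nonlinearity 37 (2024).
\bibitem{MP} R. Mo\c sincat, D. Pilod, \emph{Unconditional uniqueness for the Benjamin--Ono equation}, arXiv:2110.07017.
\bibitem{PT} H.-Y. Pan, S.-F. Tian, \emph{Soliton resolution conjecture for the Benjamin--Ono equation in the sharp well-posedness space}, arXiv:2605.25327.
\bibitem{RS} M. Reed, B. Simon, \emph{Methods of modern mathematical physics III: Scattering theory}, Academic Press, 1979.
\bibitem{SAK} J. Satsuma, M. J. Ablowitz, Y. Kodama, \emph{On an internal wave equation describing a stratified fluid with finite depth}, Phys. Lett. A 73 (1979).
\bibitem{Tao} T. Tao, \emph{Global well-posedness of the Benjamin--Ono equation in $H^1(\mathbf R)$}, J. Hyperbolic Differ. Equ. 1 (2004).
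\bibitem{Wu} Y. Wu, \emph{Simplicity and finiteness of discrete spectrum of the Benjamin--Ono scattering operator}, SIAM J. Math. Anal. 48 (2016).
\end{thebibliography}
\end{document}
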